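\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Eigenvalue splitting by a Schur complement]{A short proof of the eigenvalue splitting for coupled Schr\"odinger operators with an energy-level crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

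\begin{document}

\begin{abstract}
We give a short proof of a theorem of Assal and Fujii\'e on a one-dimensional $2\times2$ semiclassical Schr\"odinger operator with two wells and an energy-level crossing. Above the crossing, the eigenvalues lie within $\cO(h^{3/2})$ of the Bohr--Sommerfeld values of the two wells. For symmetric wells they form pairs, and the gap has an explicit leading term of order $h^{3/2}$. Our proof consists of one overlap integral and one Schur complement. It uses no microlocal analysis and constructs no solution of the coupled system. It lowers the remainder in the splitting formula from $\cO(h^{7/4})$ to $\cO(h^2)$, and it also gives the quantization condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the eigenvalues, in the limit $h\to0^+$, of the operator
\begin{equation}\label{system}
P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix}\quad\text{on } L^2(\R)\oplus L^2(\R),
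\qquad P_j=-h^2\frac{d^2}{dx^2}+V_j(x),
\end{equation}
where $W$ is a semiclassical differential operator of order one. Such operators describe two coupled electronic levels of a diatomic molecule in the Born--Oppenheimer approximation \cite{KMSW}. We suppose that each potential has one well and that the two graphs cross once below the energy $E$ under study. The closed curves $\{\xi^2+V_j(x)=E\}$ then meet transversally at two points.

For a scalar operator with one well, the Bohr--Sommerfeld rule locates the eigenvalues up to $\cO(h^2)$, see \cite{Ya}. With two symmetric wells separated by a barrier, the eigenvalues form pairs with an exponentially small gap \cite{HS,GG}. For systems, Pettersson \cite{Pe} found an exponentially small gap at the bottom of the wells, below the crossing.

Above the crossing, Krivko and Kucherenko \cite{KK} showed that the spectrum is close to the union of the two scalar spectra. Assal and Fujii\'e \cite{AF} then obtained a quantization condition, the bound $\cO(h^{3/2})$ for the distance between these spectra, and the leading term of the gap for symmetric wells. They first prove that the eigenvalues exist, using exact solutions of the system built by iteration as in \cite{FMW}. They then follow microlocal solutions through four turning points and two crossing points, where a normal form yields a transfer matrix. Other derivations of this matrix, valid also for tangential crossings, were given by Assal, Fujii\'e and Higuchi \cite{AFH} and by Higuchi, Louatron and Taira \cite{HLT}; see also \cite{CdV} and the survey \cite{Fu}. They simplify or extend the local step, and still have to be combined with a global connection argument and an existence argument. We give a proof of the results of \cite{AF} that needs none of these three steps.

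The idea is to treat $P$ as a perturbation of $P_0=P_1\oplus P_2$. At first sight this fails, since the coupling and the level spacing both have size $h$. However, the matrix elements of $W$ between eigenfunctions of $P_1$ and $P_2$ are only $\cO(h^{1/2})$. This comes from stationary phase at the crossing, while two exact identities dispose of the rest of the wells, turning points included (Section \ref{sec:overlap}). A Hilbert--Schmidt estimate then shows that the coupling is small relative to $|P_0-E|+h$. Completing a square leaves a $2\times2$ Hermitian matrix, whose signature counts the eigenvalues of $P$ below $E$ (Section \ref{sec:schur}). Existence, multiplicity and splitting are all read from this count (Section \ref{sec:proofs}).

The tools are classical. The stationary phase evaluation of a transition element at a crossing goes back to Landau, see \cite[\S90]{LL}, and the same integral gives the off-diagonal entries of the transfer matrix in \cite{AFH}. The reduction is the Feshbach--Schur method \cite{SZ} in Birman--Schwinger form, with Haynsworth's inertia formula \cite{Ha}. Related reductions were used for multiple wells in \cite{HS} and for predissociation in \cite{Kl}. Our contribution is to show that this elementary scheme applies above the crossing and gives the whole result.

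\section{Assumptions and results}

Let $I_0=(E_1,E_2)$ with $0<E_1<E_2<\infty$. The hypotheses are those of \cite{AF}, except that we do not require $(r_0(0),r_1(0))\ne(0,0)$.

\medskip\noindent
\textbf{Assumption (A1).} The potentials $V_1,V_2$ belong to $C^\infty(\R;\R)$, and:
\begin{itemize}
\item[i)] Their limits at $\pm\infty$ exist and exceed $E_2$.
\item[ii)] For $E\in I_0$, the function $V_j-E$ has exactly two zeros $\alpha_j(E)$, $\beta_j(E)$. They are simple, and $\alpha_1<\alpha_2<0<\beta_1<\beta_2$.
\item[iii)] The origin is the only point where $V_1=V_2<E_2$. Moreover $V_1(0)=V_2(0)=0$ and $V_2'(0)<0<V_1'(0)$.
\end{itemize}

\noindent
\textbf{Assumption (A2).} $W=r_0(x)+r_1(x)\,h\frac{d}{dx}$, with $r_0,r_1$ smooth, real and bounded.

\medskip
We realize $P$ as the self-adjoint operator whose quadratic form is that of $P_0$ plus $2h\re\langle Wu_2,u_1\rangle$. Eigenvalues are always counted with multiplicity. The actions
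\[
\cA_j(E)=\int_{\alpha_j(E)}^{\beta_j(E)}\sqrt{E-V_j}\,dx
\]
are smooth on $I_0$, with $\cA_j'=\frac12\int_{\alpha_j}^{\beta_j}(E-V_j)^{-1/2}dx>0$. We call \emph{roots} the numbers $e_{j,n}\in I_0$ defined by
\[
\cA_j(e_{j,n})=(n+\tfrac12)\pi h,\qquad n\in\Z,\quad j=1,2.
\]
In the \emph{symmetric case} $V_1(x)=V_2(-x)$, we write $\cA=\cA_1=\cA_2$ and set
\begin{gather*}
\cB(E)=2\int_0^{\beta_1(E)}\sqrt{E-V_1}\,dx,\\
\cD(E)=\frac{\pi}{2V_1'(0)}\left|r_0(0)E^{-\frac14}\sin\Big(\frac{\cB(E)}h+\frac\pi4\Big)+r_1(0)E^{\frac14}\cos\Big(\frac{\cB(E)}h+\frac\pi4\Big)\right|^2 .
\end{gather*}
From now on, $I$ is an arbitrary compact subinterval of $I_0$.

\begin{theorem}\label{th:rule}
Assume \textup{(A1)} and \textup{(A2)}. For small $h$ there are functions $m_0,m_1,m_2$, analytic in $E\in I$ and uniformly $\cO(h)$, such that the eigenvalues of $P$ in $I$ are exactly the solutions of
\begin{equation}\label{rule}
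\Big(\cos\frac{\cA_1(E)}h+m_1(E;h)\Big)\Big(\cos\frac{\cA_2(E)}h+m_2(E;h)\Big)=m_0(E;h).
\end{equation}
In the symmetric case, $m_0(E;h)=\cD(E)h+\cO(h^2)$ uniformly on $I$.
\end{theorem}

We turn to the main theorem. Fix $E_0\in I_0$ and $C_0>0$, and let $I_h=[E_0-C_0h,E_0+C_0h]$. Let $\cU_h$ be the family of the roots lying in $I_h$, a root common to $j=1$ and $j=2$ being counted twice.

\begin{theorem}\label{th:main}
Assume \textup{(A1)} and \textup{(A2)}. There is a set $J\subset(0,1]$ with $0\in\overline J$ and, for $h\in J$, a bijection $b_h:\sigma(P)\cap I_h\to\cU_h$ such that $b_h(E)-E=\cO(h^{3/2})$ uniformly.

In the symmetric case there is $c>0$ such that, for all small $h$ and every root $e\in I$, the operator $P$ has exactly two eigenvalues $E_-\le E_+$ in $(e-ch,e+ch)$, and uniformly
\begin{equation}\label{pair}
E_\pm=e\pm\frac{\sqrt{\cD(e)}}{\cA'(e)}\,h^{\frac32}+\cO(h^2).
\end{equation}
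In particular, for $e\in\cU_h$,
\[
E_+-E_-=2\frac{\sqrt{\cD(e)}}{\cA'(e)}\,h^{\frac32}+\cO(h^2).
\]
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.2 of \cite{AF}, where the remainders are $\cO(h^2\ln(1/h))$ for $m_0$ and $\cO(h^{7/4})$ for the gap. The second part of Theorem \ref{th:main} is stated there for the gap only, with $h\in J$ and $e\in I_h$.
\end{remark}

\begin{remark}
Theorem \ref{th:rule} is stated in \cite{AF} uniformly on $I_0$. Since (A1) allows the turning points to degenerate at the ends of $I_0$, we read this as uniformity on compact subintervals. If (A1) holds on a slightly larger interval, one may take $I=\overline{I_0}$. The functions $m_j$ are not unique, and their analyticity is meant for each fixed $h$, with no bound on derivatives. Neither point concerns Theorem \ref{th:main}, whose proof does not use Theorem \ref{th:rule}.
\end{remark}

\section{Scalar eigenfunctions and their overlap}\label{sec:overlap}

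Fix a compact interval $I'\subset I_0$ containing $I$ in its interior, and put $U=V_1-V_2$. Fix $a>0$ such that $V_1,V_2<E_1$ and $U'>0$ on $[-a,a]$. In what follows $h$ is small, and the constants $c,C>0$ and all $\cO$-estimates are uniform in $h$ and in the energies.

\subsection{The scalar operators}
Let $\lambda$ range over a compact subset of $I_0$. We call $u$ a \emph{quasimode} of $P_j$ at $\lambda$ if $u$ is real, $\|u\|=1$ and $\|(P_j-\lambda)u\|=\cO(h^2)$. Let $\chi$ be real, smooth and constant near $\pm\infty$, with $V_j-\lambda\ge c$ on its support. Then
\begin{equation}\label{energy}
\|hu'\|=\cO(1),\qquad \|\chi u\|=\cO(h).
\end{equation}
The first bound follows from $\langle(P_j-\lambda)u,u\rangle=\cO(h^2)$, and the second from
\[
c\|\chi u\|^2\le\langle(P_j-\lambda)\chi u,\chi u\rangle=\langle(P_j-\lambda)u,\chi^2u\rangle+h^2\|\chi'u\|^2 .
\]

For $\lambda,\mu\in I'$ we write $\xi_1=\sqrt{\lambda-V_1}$, $\xi_2=\sqrt{\mu-V_2}$ and
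\[
\theta_1(x)=\frac1h\int_x^{\beta_1(\lambda)}\xi_1\,dt-\frac\pi4,\qquad
\theta_2(x)=\frac1h\int_{\alpha_2(\mu)}^x\xi_2\,dt-\frac\pi4 .
\]
The next lemma is the classical one-well theory (see \cite{Ol,Ya}). Appendix \ref{app} contains a proof, for the reader who wants the normalization with this remainder.

\begin{lemma}\label{lem:scalar}
Near $I'$, the spectra of $P_1$ and $P_2$ consist of simple eigenvalues
\[
\lambda_n=e_{1,n}+\cO(h^2),\qquad \mu_l=e_{2,l}+\cO(h^2),
\]
one for each root. Their real normalized eigenfunctions $\phi_n,\psi_l$ can be chosen so that, on $[-a,a]$ and with $(\lambda,\mu)=(\lambda_n,\mu_l)$,
\begin{equation}\label{wkb}
\phi_n=\frac{\cos\theta_1}{\sqrt{\cA_1'(\lambda)\xi_1}}+\cO(h),\quad
\psi_l=\frac{\cos\theta_2}{\sqrt{\cA_2'(\mu)\xi_2}}+\cO(h),\quad
h\psi_l'=\frac{-\xi_2\sin\theta_2}{\sqrt{\cA_2'(\mu)\xi_2}}+\cO(h).
\end{equation}
\end{lemma}

\subsection{The overlap integral}
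Take $E'\in I_0$ with $E'>\max I'$, and let $X=[\alpha_1(E'),\beta_2(E')]$. At each point of $X$ one of the potentials is at most $E'$, so $U$ vanishes in $X$ only at $0$. Fix $\delta>0$ such that
\[
I+[-2\delta,2\delta]\subset I',\qquad |U|\ge3\delta\ \text{ on } X\setminus(-a/2,a/2).
\]
Let $\lambda,\mu\in I'$ with $|\lambda-\mu|\le2\delta$. The equation $U(x)=\lambda-\mu$ has a unique solution $x_*$ in $X$, and $|x_*|<a/2$. With $\xi_*=\xi_1(x_*)=\xi_2(x_*)$, we define the smooth functions
\[
\Theta(\lambda,\mu)=\int_{\alpha_2(\mu)}^{x_*}\xi_2\,dx+\int_{x_*}^{\beta_1(\lambda)}\xi_1\,dx,\qquad
\tau(\lambda,\mu)=\frac{\sqrt\pi\,e^{-i\pi/4}\big(r_0(x_*)+ir_1(x_*)\xi_*\big)}{\sqrt{\cA_1'(\lambda)\cA_2'(\mu)\,\xi_*\,U'(x_*)}},
\]
and $G=\re(\tau e^{i\Theta/h})$. Note that $G=\cO(1)$ and $\nabla G=\cO(1/h)$. In the symmetric case, $\lambda=\mu=E$ gives $x_*=0$, $\xi_*=\sqrt E$, $U'(0)=2V_1'(0)$ and $\Theta=\cB(E)$. Hence
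\begin{equation}\label{GD}
|G(E,E)|=\sqrt{\cD(E)}\,/\cA'(E).
\end{equation}

\begin{proposition}\label{prop:overlap}
If $\lambda_n,\mu_l\in I'$ and $|\lambda_n-\mu_l|\le2\delta$, then
\[
w_{n,l}:=\langle W\psi_l,\phi_n\rangle=h^{\frac12}G(\lambda_n,\mu_l)+\cO(h).
\]
\end{proposition}

\begin{proof}
We omit the indices $n,l$. Take a fixed smooth partition $1=\chi_0+\chi_1+\chi_2$ as follows: $\chi_0\in C_0^\infty(-a,a)$ equals $1$ on $[-a/2,a/2]$, $\chi_1$ is supported in $X\setminus(-a/2,a/2)$, and $V_1\ge\max I'+c$ on the support of $\chi_2$. We split $\int\phi\,W\psi\,dx$ accordingly. By \eqref{energy}, the term with $\chi_2$ is at most $\|\chi_2\phi\|\,\|W\psi\|=\cO(h)$.

Put $q_1=V_1-\lambda$ and $q_2=V_2-\mu$. The equations $h^2\phi''=q_1\phi$ and $h^2\psi''=q_2\psi$ give
\begin{align*}
(q_1-q_2)\,\phi\psi&=h\,(h\phi'\cdot\psi-\phi\cdot h\psi')',\\
(q_1-q_2)\,\phi\cdot h\psi'&=h\,(h\phi'\cdot h\psi')'-hq_2\,(\phi\psi)'.
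\end{align*}
On the support of $\chi_1$ we have $|q_1-q_2|\ge\delta$. Divide by $q_1-q_2$ and integrate by parts once. Since $\phi,h\phi',\psi,h\psi'$ are bounded in $L^2$, the term with $\chi_1$ is $\cO(h)$.

By \eqref{wkb}, the term with $\chi_0$ equals
\[
\frac1{2\sqrt{\cA_1'(\lambda)\cA_2'(\mu)}}\,\re\int\chi_0\,\frac{r_0+ir_1\xi_2}{\sqrt{\xi_1\xi_2}}\Big(e^{i(\theta_2+\theta_1)}+e^{i(\theta_2-\theta_1)}\Big)dx+\cO(h).
\]
The second exponential contributes $\cO(h)$, because $h(\theta_2-\theta_1)'=\xi_1+\xi_2\ge c$. The first is $-ie^{i\Phi/h}$, where $\Phi'=\xi_2-\xi_1=(q_1-q_2)/(\xi_1+\xi_2)$. The only critical point of $\Phi$ is $x_*$, with $\Phi(x_*)=\Theta$ and $\Phi''(x_*)=U'(x_*)/(2\xi_*)>0$. The stationary phase formula
\[
\int fe^{i\Phi/h}dx=\sqrt{2\pi h/\Phi''(x_*)}\;e^{i\pi/4}f(x_*)e^{i\Theta/h}+\cO(h^{\frac32})
\]
gives the result.
\end{proof}

\section{Reduction to a $2\times2$ matrix}\label{sec:schur}

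For $E\in I$, let $e_{1,n}$ and $e_{2,l}$ be the roots of each family nearest to $E$ (the smaller one in case of a tie). By Lemma \ref{lem:scalar}, as long as the eigenvalues stay in $I'$,
\begin{equation}\label{spacing}
|\lambda_{n+k}-E|\ge c|k|h,\qquad|\mu_{l+k}-E|\ge c|k|h\qquad(k\ne0).
\end{equation}
Let $N(E)$ be the rank of the spectral projection of $P$ on $(-\infty,E)$. Let $N^\perp(E)$ be the number of eigenvalues of $P_0$ below $E$ other than $\lambda_n$ and $\mu_l$. The integer $N^\perp(E)-n-l$ does not depend on $E\in I$.

\begin{proposition}\label{prop:matrix}
For each $E\in I$ there is a Hermitian matrix
\begin{equation}\label{matrix}
\cM(E)=\begin{pmatrix}e_{1,n}&h^{\frac32}G(e_{1,n},e_{2,l})\\ h^{\frac32}G(e_{1,n},e_{2,l})&e_{2,l}\end{pmatrix}+\cO(h^2)
\end{equation}
such that $\dim\ker(P-E)=\dim\ker(\cM(E)-E)$ and
\begin{equation}\label{count}
N(E)=N^\perp(E)+\#\{\text{eigenvalues of }\cM(E)\text{ below }E\}.
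\end{equation}
\end{proposition}

Since $I$ is arbitrary, we may also use this in a neighborhood of $I$. In particular $P$ has only finitely many eigenvalues, and no other spectrum, in $(-\infty,\max I]$.

In \S\ref{ss:schur} we prove the proposition with $\cO(h^2\ln^2(1/h))$ in \eqref{matrix}. This is already more than enough for the splitting theorem as stated in \cite{AF}. The logarithm is removed in \S\ref{ss:log}.

\subsection{The Schur complement}\label{ss:schur}
Let $\Lambda_1$ act as $h^{-1/2}$ on $\phi_n$ and as $|P_1-E|^{-1/2}$ on $\phi_n^\perp$. Define $\Lambda_2$ in the same way from $P_2$ and $\psi_l$. Then $\Lambda=\Lambda_1\oplus\Lambda_2$ is a bijection from $L^2\oplus L^2$ onto the form domain of $P$. We claim that
\begin{equation}\label{small}
B:=h\Lambda_1W\Lambda_2\quad\text{satisfies}\quad\|B\|=\cO\big(h^{\frac12}\ln(1/h)\big).
\end{equation}

Let $\pi_j$ be the spectral projection of $P_j$ on $[E-\delta,E+\delta]$. By \eqref{spacing} and the inequality $\|Wv\|\le C\|(|P_2-E|+1)^{1/2}v\|$, the operators $\Lambda_1$ and $W\Lambda_2$ are $\cO(h^{-1/2})$, while $(1-\pi_1)\Lambda_1$ and $W\Lambda_2(1-\pi_2)$ are $\cO(1)$. Therefore
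\begin{equation}\label{outer}
\|(1-\pi_1)B\|+\|B(1-\pi_2)\|=\cO(h^{\frac12}).
\end{equation}
Next, \eqref{spacing} gives $\tr(\pi_j\Lambda_j^2)=\cO(h^{-1}\ln(1/h))$. By Proposition \ref{prop:overlap}, all the matrix elements of $\pi_1W\pi_2$ in the eigenbases are $\cO(h^{1/2})$. So the Hilbert--Schmidt norm of the remaining block satisfies
\[
\|\pi_1B\pi_2\|_{\rm HS}^2\le Ch^3\tr(\pi_1\Lambda_1^2)\tr(\pi_2\Lambda_2^2)=\cO\big(h\ln^2(1/h)\big),
\]
and \eqref{small} follows.

Let $\Pi$ be the orthogonal projection onto the span of $(\phi_n,0)$ and $(0,\psi_l)$, and let $\Pi^\perp=1-\Pi$. Put
\[
K=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\qquad L=\Pi^\perp K\Pi,\qquad
M=\begin{pmatrix}\lambda_n&hw_{n,l}\\hw_{n,l}&\mu_l\end{pmatrix}.
\]
On the range of $\Pi^\perp$, put $S=\sgn(P_0-E)$ and $D=S+\Pi^\perp K\Pi^\perp$. With respect to the ranges of $\Pi$ and $\Pi^\perp$ we have, as quadratic forms,
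\[
\Lambda(P-E)\Lambda=\begin{pmatrix}h^{-1}(M-E)&L^*\\L&D\end{pmatrix}.
\]
By \eqref{small}, $\|K\|\le\frac12$. Hence $\|D^{-1}\|\le2$, and $D$ is negative definite on $\ker(S+1)$ and positive definite on $\ker(S-1)$. Its negative index, that is, the largest dimension of a subspace on which it is negative definite, is thus $N^\perp(E)$. Define
\[
\cM(E)=M-hL^*D^{-1}L .
\]
The value of the above form at $(v,v')$ is
\[
h^{-1}\langle(\cM(E)-E)v,v\rangle+\langle D(v'+D^{-1}Lv),\,v'+D^{-1}Lv\rangle .
\]
So an invertible change of variables turns the form of $P-E$ into that of $h^{-1}(\cM(E)-E)\oplus D$. The two forms have kernels of the same dimension and the same negative index. By the min-max principle the negative index of $P-E$ is $N(E)$, which proves \eqref{count}.

Finally, Lemma \ref{lem:scalar}, Proposition \ref{prop:overlap} and $\nabla G=\cO(1/h)$ show that $M$ has the form \eqref{matrix}, and \eqref{small} gives $hL^*D^{-1}L=\cO(h^2\ln^2(1/h))$.

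\subsection{Removal of the logarithm}\label{ss:log}
By \eqref{small}, $L^*D^{-1}L=L^*SL+\cO(h^{3/2}\ln^3(1/h))$. It is therefore enough to show that $L^*SL=\cO(h)$. This matrix is diagonal, because $L$ exchanges the two components and $S$ preserves them. By \eqref{outer}, its first entry is $hT+\cO(h)$, where
\[
T=\sum_{k\ne0}\frac{w_{n,l+k}^2}{\mu_{l+k}-E}.
\]
The sum runs over $|\mu_{l+k}-E|\le\delta$, that is, over $-k_-\le k\le k_+$ with $c/h\le k_\pm\le C/h$. We prove that $T=\cO(1)$. The second entry is treated in the same way, with the roles of $\lambda$ and $\mu$ exchanged.

Let $s=\pi/\cA_2'(\mu_l)$. For $k\neq0$, Lemma \ref{lem:scalar} and \eqref{spacing} give
\begin{equation}\label{steps}
\mu_{l+k+1}-\mu_{l+k}=sh+\cO(|k|h^2),\qquad\frac h{\mu_{l+k}-E}=\frac1{sk}+\cO(k^{-2}+h).
\end{equation}
Put $\tau_0=\tau(\lambda_n,\mu_l)$ and $\zeta_k=e^{2i\Theta(\lambda_n,\mu_{l+k})/h}$. By Proposition \ref{prop:overlap},
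\[
2h^{-1}w_{n,l+k}^2=|\tau_0|^2+\re(\tau_0^2\zeta_k)+\cO(|k|h+h^{\frac12}).
\]
As there are $\cO(1/h)$ terms, we obtain
\[
2sT=|\tau_0|^2\sum_{k\ne0}\frac1k+\re\Big(\tau_0^2\sum_{k\ne0}\frac{\zeta_k}k\Big)+\cO(1).
\]
The first sum is $\ln(k_+/k_-)+\cO(1)=\cO(1)$. For the second we argue as in the Kusmin--Landau inequality. We have
\[
\partial_\mu\Theta=\frac12\int_{\alpha_2}^{x_*}\frac{dx}{\xi_2}\in[c,\cA_2'-c],\qquad
\partial_\lambda\Theta=\frac12\int_{x_*}^{\beta_1}\frac{dx}{\xi_1}\in[c,\cA_1'-c].
\]
Hence $\omega=e^{2is\,\partial_\mu\Theta(\lambda_n,\mu_l)}$ stays away from $1$. By \eqref{steps}, $\zeta_{k+1}=\omega\zeta_k+\cO(|k|h)$, so
\[
(\omega-1)\sum_{k\ne0}\frac{\zeta_k}k=\sum_{k\ne0}\frac{\zeta_{k+1}-\zeta_k}k+\cO(1).
\]
Summation by parts over $k>0$ and over $k<0$ shows that the right side is $\cO(1)$. This completes the proof of Proposition \ref{prop:matrix}.\qed

\section{Proofs of Theorems \ref{th:rule} and \ref{th:main}}\label{sec:proofs}

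The two proofs are independent of each other. We denote by $z_1\le z_2\le\cdots$ the eigenvalues of $P$.

\subsection{Proof of Theorem \ref{th:rule}}
The equation $\det(\cM(E)-E)=0$ is already an exact quantization condition, and we only have to put it in the form \eqref{rule}. Let $p(E)=\pm\prod(z_k-E)$, the product being over $z_k\le\max I$. Off the spectrum, the product has the sign $(-1)^{N(E)}$. By Proposition \ref{prop:matrix}, we can choose $\pm$ so that
\begin{equation}\label{sign}
\sgn p(E)=(-1)^{n+l}\sgn\det(\cM(E)-E)\qquad(E\in I).
\end{equation}
Put $\kappa_j=\cos(\cA_j(E)/h)$. Since $e_{1,n}$ and $e_{2,l}$ are the nearest roots,
\[
\kappa_1=(-1)^ns_1\frac{e_{1,n}-E}h,\qquad\kappa_2=(-1)^ls_2\frac{e_{2,l}-E}h,
\]
with $c\le s_j\le C$ and $s_j=\cA_j'(E)+\cO(|\kappa_j|)$. In the symmetric case we write $\kappa=\kappa_1=\kappa_2$. For a large constant $C$, define
\[
(f,\rho)=(\kappa_1\kappa_2,\ Ch)\ \text{ in general},\qquad
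(f,\rho)=\big(\kappa^2-h\cD,\ Ch(|\kappa|+h)\big)\ \text{ in the symmetric case}.
\]
We claim that
\begin{equation}\label{alt}
\text{at every point of $I$, either } |f|<\rho\ \text{ or }\ fp>0 .
\end{equation}
In general this follows from \eqref{sign}, since $(-1)^{n+l}s_1s_2h^{-2}\det(\cM(E)-E)=\kappa_1\kappa_2+\cO(h)$. In the symmetric case, put $d=\sqrt{h\cD(E)}$. By \eqref{matrix}, \eqref{GD} and $\nabla G=\cO(1/h)$, the eigenvalues of $s_1h^{-1}(\cM(E)-E)$ are within $\varepsilon=C'(h^{1/2}|\kappa|+h)$ of $(-1)^n\kappa\pm d$. If $\big||\kappa|-d\big|>\varepsilon$, then $p$ has the sign of $|\kappa|-d$, which is that of $f$. Otherwise $\kappa=\cO(h^{1/2})$, so $\varepsilon=\cO(h)$ and $|f|\le\varepsilon(2|\kappa|+\varepsilon)<\rho$. This proves \eqref{alt}.

By \eqref{alt}, at each point some number $g>0$ satisfies $|f-gp|<\rho$: take $g$ small in the first case and $g=f/p$ in the second. This inequality is open in $E$ and convex in $g$. A partition of unity thus gives a continuous function $g>0$ on $I$ for which $R=f-gp$ satisfies $|R|<\rho$.

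Set $m_2=0$. In general, set $m_1=0$. In the symmetric case, let $m_1$ be a polynomial within $h^2$ of $-R\kappa/(\kappa^2+h^2)$, so that $m_1=\cO(h)$. Let $F=(\kappa_1+m_1)\kappa_2$ and $m_0=F-gp$. Then \eqref{rule} is equivalent to $p(E)=0$. In general $m_0=R=\cO(h)$, and in the symmetric case
\[
m_0=h\cD+R+\kappa m_1=h\cD+\frac{Rh^2}{\kappa^2+h^2}+\cO(h^2)=h\cD+\cO(h^2).
\]

It remains to make $m_0$ analytic. As $F$ is smooth, Hermite interpolation at the zeros of $p$ in $I$ gives $F=Q+\tilde gp$, with $Q$ a polynomial and $\tilde g$ continuous. Thus $m_0=Q+(\tilde g-g)p$. Replace $\tilde g-g$ by a polynomial $\tilde Q$ so close to it that $\tilde g-\tilde Q>0$ and $m_0$ changes by at most $h^2$. The new $m_0$ is a polynomial, and $F-m_0=(\tilde g-\tilde Q)p$ still vanishes exactly at the eigenvalues.\qed

\subsection{Proof of Theorem \ref{th:main}}
We may assume that $E_0$ is interior to $I$. Let $z_1^0\le z_2^0\le\cdots$ be the eigenvalues of $P_0$, and let $N_0(E)$ be the number of those below $E$. By \eqref{matrix}, the eigenvalues of $\cM(E)$ are within $\eta=Ch^{3/2}$ of $\lambda_n$ and $\mu_l$. So \eqref{count} and \eqref{spacing} give
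\[
N_0(E-\eta)\le N(E)\le N_0(E+\eta)\qquad(E\in I).
\]
Hence $|z_k-z_k^0|\le\eta$ whenever $z_k$ or $z_k^0$ is near $E_0$. Together with Lemma \ref{lem:scalar}, this matches the eigenvalues of $P$ near $E_0$ one-to-one with the roots, at distance at most $2\eta$.

Let $J$ be the set of small $h$ for which no root is within $2\eta$ of an endpoint of $I_h$. For $h\in J$, an eigenvalue lies in $I_h$ exactly when its root does, and the matching restricts to the bijection $b_h$. If $h=1/t$ is small and not in $J$, then one of the four numbers
\[
h^{-1}\cA_j(E_0\pm C_0h)=t\cA_j(E_0)\pm C_0\cA_j'(E_0)+\cO(t^{-1})
\]
is within $\cO(t^{-1/2})$ of $\pi(\Z+\frac12)$. Since $\cA_j(E_0)>0$, such $t$ fill a part of $[t_0,t_0+1]$ of measure $\cO(t_0^{-1/2})$. Thus $0\in\overline J$.

In the symmetric case, let $e\in I$ be a root and $\gamma=h^{3/2}\sqrt{\cD(e)}/\cA'(e)$. For $|E-e|\le ch$ with $c$ small, we have $e_{1,n}=e_{2,l}=e$, and $N^\perp(E)$ is a constant $\nu$. By \eqref{matrix} and \eqref{GD}, the eigenvalues of $\cM(E)$ are within $Ch^2$ of $e-\gamma$ and $e+\gamma$. For these $E$, \eqref{count} gives
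\[
\begin{array}{llll}
N(E)=\nu&\text{if }E<e-\gamma-Ch^2,\qquad&N(E)\ge\nu+1&\text{if }E>e-\gamma+Ch^2,\\[2pt]
N(E)\le\nu+1&\text{if }E<e+\gamma-Ch^2,\qquad&N(E)=\nu+2&\text{if }E>e+\gamma+Ch^2 .
\end{array}
\]
So $E_-=z_{\nu+1}$ and $E_+=z_{\nu+2}$ are the only eigenvalues in $(e-ch,e+ch)$, and $|E_\pm-(e\pm\gamma)|\le Ch^2$. This is \eqref{pair}.\qed

\appendix
\section{Scalar WKB eigenfunctions}\label{app}

We prove Lemma \ref{lem:scalar}, using Langer's approximation \cite[Chapter 11]{Ol} and a hypervirial identity \cite{Hi}. We drop the index $j$ and write $H$ for $P_j$. Put $q=V-\lambda$, $\xi=\sqrt{-q}$ and
\[
\theta_+=\frac1h\int_x^\beta\xi\,dt-\frac\pi4,\qquad
\theta_-=\frac1h\int_\alpha^x\xi\,dt-\frac\pi4,\qquad
y_\pm=\xi^{-\frac12}\cos\theta_\pm .
\]
We write $u\approx v$ if $|u-v|+h|u'-v'|=\cO(h)$ on $[-a,a]$. Let $u$ be a quasimode at $\lambda$.

\smallskip\noindent\emph{Step 1: the mass near the origin.}
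Fix a nonzero $\chi\ge0$ in $C_0^\infty(-a,a)$. Put $\bar\chi=(2\cA')^{-1}\int\chi/\xi$ and $g=\chi-\bar\chi$, so that $\int_\alpha^\beta g/\xi=0$. On $(\alpha,\beta)$, the function
\[
f=\frac1\xi\int_\alpha^x\frac g\xi=\frac1\xi\int_\beta^x\frac g\xi
\]
solves $2qf'+q'f=-2g$. Near either turning point take $t=-q$ as coordinate. Then $f=\int_0^1g_1(ts)s^{-1/2}ds$ with $g_1=g\,dx/dt$, and this formula extends $f$ as a smooth solution across that point. Cut $f$ off outside a neighborhood of $[\alpha,\beta]$. Integration by parts gives
\[
\int(f'u-2fu')\,(H-\lambda)u\,dx=\int\Big(2qf'+q'f-\frac{h^2}2f'''\Big)u^2\,dx .
\]
By \eqref{energy}, the left side is $\cO(h)$ and the right side is $-2\int gu^2+\cO(h^2)$. Thus
\begin{equation}\label{mass}
\int\chi u^2\,dx=\bar\chi+\cO(h).
\end{equation}

\smallskip\noindent\emph{Step 2: the shape near the origin.}
The Wronskian $\cW(u,v)=h(u'v-uv')$ satisfies $h\cW'=u(H-\lambda)v-v(H-\lambda)u$. So it varies by $\cO(h)$ on any interval where $v=\cO(1)$ and $(H-\lambda)v=\cO(h^2)$ in $L^2$. On $[-a,a]$ this applies to $y_+$ and to $\tilde y=\xi^{-1/2}\sin\theta_+$, and $\cW(y_+,\tilde y)=1$. Hence $u\approx A_1y_++A_2\tilde y$ with real constants $A_1,A_2$. By \eqref{mass}, $A_1^2+A_2^2=1/\cA'+\cO(h)$.

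Let $\zeta$ be the smooth solution of $\zeta\zeta'^2=q$ on $(\alpha,\infty)$ with $\zeta(\beta)=0$ and $\zeta'>0$. The function
\[
v_+=\sqrt\pi\,h^{-\frac16}\zeta'^{-\frac12}\operatorname{Ai}(h^{-\frac23}\zeta)
\]
satisfies $(H-\lambda)v_+=-h^2\zeta'^{1/2}(\zeta'^{-1/2})''v_+$. Cut it off near $x=\beta+1$, where it is exponentially small. The bound $|\operatorname{Ai}(z)|\le C|z|^{-1/4}$ gives $v_+=\cO(1)$ and $(H-\lambda)v_+=\cO(h^2)$ in $L^2(-a,\infty)$. The asymptotics of $\operatorname{Ai}$ and $\operatorname{Ai}'$ at $-\infty$ give $v_+\approx y_+$. Since $\cW(u,v_+)$ vanishes for large $x$, it is $\cO(h)$ on $[-a,a]$, which means that $A_2=\cO(h)$. The same construction at $\alpha$ gives a function $v_-\approx y_-$. We conclude that, with independent signs,
\begin{equation}\label{shape}
u\approx\pm\cA'(\lambda)^{-\frac12}y_+\qquad\text{and}\qquad u\approx\pm\cA'(\lambda)^{-\frac12}y_- .
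\end{equation}
Applied to eigenfunctions, this is \eqref{wkb}.

\smallskip\noindent\emph{Step 3: the eigenvalues.}
By (A1) i), the spectrum of $H$ below $E_2$ is discrete. If $\lambda$ is an eigenvalue, \eqref{shape} gives $\cos(\cA(\lambda)/h)=-\cW(y_+,y_-)=\cO(h)$, so $\lambda$ is within $\cO(h^2)$ of a root.

Conversely, if $\lambda$ is the root of index $n$, then $\theta_++\theta_-=n\pi$, so $v_+\approx(-1)^nv_-$. Gluing these two functions with a cutoff in $(-a,a)$ and normalizing gives a quasimode. Hence there is an eigenvalue within $\cO(h^2)$ of $\lambda$.

Finally, suppose that two real orthonormal eigenfunctions $u_1,u_2$ have eigenvalues within $\cO(h^2)$ of the same $\lambda$. By \eqref{shape} we may choose their signs so that $u_1\approx u_2$. Then the quasimode $(u_1-u_2)/\sqrt2$ contradicts \eqref{mass}.\qed

\end{document}
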